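# Optimal bounds for coinductive and equational proofs in Kleene algebra with tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pucella proved that two mixed expressions are equivalent if and only if a finite syntactic bisimulation relates them. We replace "finite" by the optimal bound. For $k$ primitive tests and total width $n$, it is $2^{n/(k+2)+\Theta(\sqrt{n\log n})}$, and we determine the constant in the second term. The case $k=0$ closes the gap left by Martynova and Okhotin for converting regular expressions to deterministic automata. We also prove, unconditionally, that equational proofs in Kleene algebra with tests need $2^{\Theta(n)}$ lines and $2^{2^{\Theta(n)}}$ symbols in the worst case. So coinductive proofs can be exponentially shorter than all equational proofs.

## 1. Previous work and new results

### The size of bisimulations

Mixed expressions are a typed class of terms of Kleene algebra with tests (KAT). The main theorem of Chen and Pucella [1, Theorem 7.1] says that two mixed expressions of type $A\to\emptyset$ are equivalent if and only if there is a finite syntactic bisimulation between them. Their proof iterates a powerset construction and states no size bound.

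Kozen [2] extended the theorem to all KAT terms and obtained a single exponential bound. The *width* of a term is its number of occurrences of programs and primitive tests. For total width $n$, this approach gives $2^n+1$ pairs. Pous [3] later gave symbolic algorithms for constructing such bisimulations.

Without tests, the number of derivative languages is the size of the minimal deterministic automaton (DFA). Determining its maximum for width $n$ is Open Problem 1 of Ellul, Krawetz, Shallit and Wang [4]. The best bounds I know are those of Martynova and Okhotin [5]. They place it between

$$2^{\,n/2+(\sqrt2+o(1))\sqrt{n/\ln n}}\qquad\text{and}\qquad 2^{\,n/2+\left(\frac{\log_2 e}{2\sqrt2}+o(1)\right)\sqrt{n\ln n}}.$$

**Theorem A.** *Fix the number $k\ge0$ of primitive tests, and put $\kappa=k+2$. Two mixed expressions of type $A\to\emptyset$ and total width at most $n$ are equivalent if and only if they have a syntactic bisimulation with at most*

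$$2^{n/\kappa}\,\exp\!\Big((1+o(1))\,\kappa^{-3/2}\sqrt{n\ln n}\Big)\tag{1}$$

*pairs. This bound is optimal for every $k$, already with two primitive programs. The maximum number of derivative languages of a single such expression of width at most $n$ is also of the form (1).*

For $k=0$ we read "mixed expression" as "regular expression". Theorem A then shows that the upper bound of [5] is tight, including its second-order constant.

The typing hypothesis is needed. The untyped KAT term $p^*bp^{n-2}$, with $b$ a test, has at least $2^{n-2}$ derivative languages.

As in [2, 6], we normalise derivatives using right distributivity and the zero laws, besides associativity, commutativity and idempotence of $+$. The bound (1) refers to this normal form.

### The size of equational proofs

Chen and Pucella expressed the belief that bisimulation proofs are easier to obtain than proofs from complete axiomatisations such as [7, 8, 9]. Kozen [2] showed that coinductive proofs can be generated in polynomial space, and noted that this matches Worthington's bound [10] for equational proofs. Worthington's proofs, however, are sequences of matrices.

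For proofs written with ordinary terms, PSPACE-completeness gives a superpolynomial lower bound if NP $\ne$ PSPACE. I know of no previous unconditional superpolynomial lower bound.

**Theorem B.**

1. *Every valid KAT equation with $n$ symbols has a proof from Kozen's axioms with $2^{O(n)}$ lines and $2^{2^{O(n)}}$ symbols.*
2. *For every fixed $k\ge0$ there are valid equations between mixed expressions, with $O(n)$ symbols, two programs and star height two, such that every proof*
   - *contains a term of star height $2^{\Omega(n)}$ and width $2^{2^{\Omega(n)}}$, and*
   - *has $2^{\Omega(n)}$ lines.*

   *This remains true if Salomaa's unique fixed point rule is added.*

The same equations have syntactic bisimulations with $2^{O(n)}$ symbols in total. This gives a precise sense in which Chen and Pucella's belief is correct. It also follows that no polynomial-space transducer can write out equational proofs of all valid equations, since its output has at most exponential length.

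## 2. Definitions

**Terms.** KAT terms are built by $+$, $\cdot$ and $^*$ from primitive programs and Boolean terms over $\mathcal B=\{b_1,\dots,b_k\}$. An *atom* is a truth assignment to $\mathcal B$. A *letter* is a pair $c=\alpha p$ of an atom and a program. A *guarded string* is a word of letters followed by an atom.

Write $[\![t]\!]$ for the usual set of guarded strings of $t$ [9]. An equation $e=f$ is *valid* if $[\![e]\!]=[\![f]\!]$.

**Mixed expressions.** These are the terms built from $0$, $1$, programs and literals that receive a type $A\to A'$, with $A,A'\subseteq\mathcal B$, by the following rules.

- The term $0$ has every type, $1$ has every type $A\to A$, and a program has type $\emptyset\to\mathcal B$.
- The literals $b$ and $\bar b$ have type $A\cup\{b\}\to A\setminus\{b\}$.
- A sum has the common type of its summands, products compose types, and star preserves a type $A\to A$.

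For type $A\to\emptyset$, the set $[\![e]\!]$ arises from the mixed language of [1] by completing the first test of each string in all possible ways. So equivalence in [1] coincides with validity.

**Derivatives.** Put $o_\alpha(t)=1$ if $\alpha\in[\![t]\!]$, and $o_\alpha(t)=0$ otherwise. This is computed by the usual recursion on $t$. For $c=\alpha p$, let $\partial_cp=\{1\}$, let $\partial_c$ be empty on tests and on other programs, and set

$$\partial_c(s+t)=\partial_cs\cup\partial_ct,\qquad \partial_c(s^*)=(\partial_cs)\,s^*,$$

$$\partial_c(st)=(\partial_cs)\,t\ \cup\ \{t'\in\partial_ct: o_\alpha(s)=1\}.$$

Extend $\partial_c$ and $o_\alpha$ to sets of terms by union and maximum. Define $\partial_x$ for words $x$ of letters by iteration. As usual, $x\alpha\in[\![t]\!]$ if and only if $o_\alpha(\partial_xt)=1$.

A *syntactic bisimulation* between $e$ and $f$ is a relation $R$ on finite sets of terms that contains $(\{e\},\{f\})$ and has this property: if $(E,F)\in R$, then $o_\alpha(E)=o_\alpha(F)$ and $(\partial_cE,\partial_cF)\in R$ for all $\alpha$ and $c$.

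Every such relation contains

$$R(e,f)=\{(\partial_xe,\partial_xf):x\text{ a word of letters}\}.$$

Moreover, $R(e,f)$ is itself a bisimulation exactly when $e=f$ is valid. Thus Theorem A amounts to counting $R(e,f)$.

To read literals one at a time, as in [1], pair each state with the partial atom read so far. This costs a factor $3^k$, which does not affect (1).

**Positions.** A *position* is an occurrence of a program or literal. Each program position $i$ of $t$ has a continuation $\mathrm{cont}(i)$. To obtain it, start with $1$ at $i$ and go up to the root. Multiply on the right by $s_2$ when leaving the left factor of a product $s_1s_2$, and by $s^*$ when leaving the body of $s^*$.

For nonempty $x$, every member of $\partial_xt$ is a continuation. So a term with $n$ symbols has at most $2^n+1$ derivatives, each of polynomial size.

For a mixed expression $t$, take the ordinary position (Glushkov) automaton of $t$ over the alphabet of programs and literals. For nonempty $x=\alpha_1p_1\cdots\alpha_jp_j$, let $S(x)$ be the set of positions reached by words $u_1p_1\cdots u_jp_j$, where $u_i$ consists of literals true in $\alpha_i$. The standard structural induction gives

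$$\partial_xt=\{\mathrm{cont}(i):i\in S(x)\}.\tag{2}$$

**Equational proofs.** A proof is a sequence of equations, each an instance of an axiom or obtained by a rule from earlier lines. Lines may be reused. Terms are written out in full, and $s\le t$ abbreviates $s+t=t$.

Kozen's system has reflexivity, symmetry, transitivity, congruence, the idempotent semiring axioms, the Boolean axioms for tests, and

$$1+ss^*\le s^*,\qquad 1+s^*s\le s^*,\qquad \frac{sx\le x}{s^*x\le x},\qquad\frac{xs\le x}{xs^*\le x}.$$

For the lower bound we also allow $s^*=1+ss^*=1+s^*s=(1+s)^*$ and Salomaa's rule

$$\frac{x=sx+y}{x=s^*y}\qquad\text{provided }o_\alpha(s)=0\text{ for all }\alpha.$$

## 3. Proof of Theorem A

### 3.1 Upper bound

We extend the dominant-symbol argument of [5]. The additional idea is that typing lets us factor each transition in $k+1$ different ways.

The powers of a $\nu\times\nu$ Boolean matrix are periodic from exponent $(\nu-1)^2+1$ on [11]. The period is at most Landau's function $g(\nu)=\exp((1+o(1))\sqrt{\nu\ln\nu})$. So there are at most $2^{\lambda(\nu)}$ distinct powers, where $\lambda(\nu)=\log_2(\nu^2+2+g(\nu))$ is nondecreasing.

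Work in the disjoint union of the position automata of $e$ and $f$. By (2), it suffices to count the sets $S(x)$. Programs absent from $e$ and $f$ yield only the empty set, so we consider at most $n2^k$ letters.

A type derivation gives every position an input type and an output type. By induction on the derivation, whenever position $j$ can follow position $i$, the output type of $i$ equals the input type of $j$. Hence a path from one program position to the next passes through exactly one literal of each primitive test.

The $k+1$ *symbols* of a letter $c=\alpha p$ are $p$ and the literals true in $\alpha$. Let $M_c$ be the Boolean matrix on program positions that records paths spelling literals true in $\alpha$ followed by $p$. Then $S(xc)=S(x)M_c$ for nonempty $x$.

Let $\sigma$ be a symbol of $c$, with $n_\sigma$ occurrences. After its starting point, each of these paths meets exactly one occurrence of $\sigma$. Cutting there gives a factorisation $M_c=XY$ with inner dimension $n_\sigma$. This has two consequences:

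- (a) At most $2^{n_\sigma}$ sets have the form $SM_c$.
- (b) For fixed $S$, at most $2^{\lambda(n_\sigma)}$ sets have the form $SM_c^j=SX(YX)^{j-1}Y$ with $j\ge1$.

Choose a most frequent program and, for each primitive test, a most frequent literal. These symbols form the *dominant* letter $c_0$. Let $\nu$ be the least number of occurrences of a symbol of $c_0$. Let $d$ be the total number of occurrences of all symbols not in $c_0$. Then

$$d+(k+1)\nu\le n.\tag{3}$$

Take a letter $c\ne c_0$, and let $\mu$ be the least number of occurrences of one of its symbols. Some symbol of $c$ is not dominant, so $\mu\le d$. The corresponding dominant symbol is at least as frequent and is not a symbol of $c$. Thus $k+2$ different symbols occur at least $\mu$ times each, and $\mu\le n/\kappa$.

Call $S(x)$ a *seed* if $|x|=1$ or $x$ ends in a letter other than $c_0$. By (a), there are at most $n2^{k+1}2^{\min(d,\,n/\kappa)}$ seeds.

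Every other set is $SM_{c_0}^j$ for some seed $S$ and some $j\geq 1$. By (a) and (b), there are at most $n2^{k+1}2^{\min(\nu,\,d+\lambda(\nu))}$ of these.

If $\nu\ge n/\kappa+\lambda(n)$, then (3) gives $d+\lambda(\nu)\le n/\kappa$. Otherwise,

$$\min(\nu,\,d+\lambda(\nu))\le\frac{(k+1)\nu+d+\lambda(\nu)}{\kappa}\le\frac n\kappa+\frac{\lambda(n/\kappa+\lambda(n))}{\kappa}.$$

Since $\lambda(n)=o(n)$, the last summand is $(\log_2e+o(1))\,\kappa^{-3/2}\sqrt{n\ln n}$. This proves the upper bound (1). The same count applies to a single expression.

### 3.2 Lower bound

Like [5], we use cycles of coprime lengths. The improvement comes from omitting about $\log_2\pi$ occurrences from a cycle of length $\pi$, while still reaching a constant fraction of its subsets.

Let $\tau=b_1\cdots b_k$, with $\tau=1$ if $k=0$. Let $\Pi$ be a finite set of primes, each at least $5$. For $\pi\in\Pi$, put $r_\pi=\lceil\log_2\pi\rceil+1$, and define

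$$Z_\pi=(\tau(p+q))^{\pi-r_\pi}(\tau p)^{r_\pi},\qquad E=(\tau(p+q))^*\,\tau q\,\Big(\sum_{\pi\in\Pi}Z_\pi^*\Big)\,\tau .$$

Then $E$ has type $\mathcal B\to\emptyset$ and width $\sum_\pi(\kappa\pi-r_\pi)+O(1)$.

Let $\alpha$ be the all-true atom. For a word $x$ over $\{\alpha p,\alpha q\}$, let $S_\pi\subseteq\mathbb Z_\pi$ be the set of active points of the cycle $Z_\pi^*$ after reading $x$. These sets start empty and evolve by

$$\alpha p:\ S_\pi\mapsto S_\pi+1,\qquad \alpha q:\ S_\pi\mapsto\{0\}\cup\big((S_\pi\cap[0,\pi-r_\pi-1])+1\big).$$

We have $x\alpha\in[\![E]\!]$ if and only if some $S_\pi$ contains $0$. By the Chinese remainder theorem, powers of $\alpha p$ can rotate the cycles by independently chosen amounts.

**Reachability.** Call $T\subseteq\mathbb Z_\pi$ *normal* if $0\in T\subseteq[0,\pi-r_\pi]$. We show by induction on $\max_\pi|T_\pi|$ that every tuple $(T_\pi)$ of normal sets is reachable.

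The tuple of singletons is reached by $\alpha q$. For any other tuple, choose a predecessor as follows.

- If $T_\pi=\{0\}$, take $T'_\pi=\{0\}$ and the rotation $-1$.
- Otherwise let $j=\min(T_\pi\setminus\{0\})$. Take $T'_\pi=(T_\pi\setminus\{0\})-j$ and the rotation $j-1$.

The tuple $(T'_\pi)$ is reachable by induction. Applying the chosen rotations and then $\alpha q$ gives $(T_\pi)$. It follows that all tuples of rotated normal sets are reachable.

**Distinguishability.** Take two different tuples of rotated normal sets, say with $j\in S_\pi\setminus S'_\pi$. Rotate cycle $\pi$ to bring $j$ to $0$. Rotate every other cycle $\rho$ to bring a point outside $S'_\rho$ to $0$; such a point exists because $r_\rho\ge2$. Now the first tuple accepts and the second does not.

**Counting.** Write $r=r_\pi$. A *marker* of $T$ is an element of $T$ whose $r-1$ cyclic predecessors all lie outside $T$. The point $0$ is a marker of every normal set. In a uniformly random normal set, any other point is a marker with probability at most $2^{-r}\le1/(2\pi)$.

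So at least half of the $2^{\pi-r}$ normal sets have a unique marker. All rotations of these sets are distinct, which gives at least $\pi2^{\pi-r-1}\ge2^{\pi-3}$ sets. Therefore $E$ has at least $2^{\sum_\pi(\pi-3)}$ derivative languages.

Now let $U=(\tau(p+q))^*\tau$. The equation $E+U=U$ is valid. For nonempty $x$, the sets $\partial_x(E+U)$ and $\partial_xE$ can differ only in the two continuations of $U$. Hence $|R(E+U,U)|\ge\frac14\,2^{\sum_\pi(\pi-3)}$.

**Choice of primes.** Take all primes from $5$ up to the largest prime $y$ for which the equation has total width at most $n$. The prime number theorem gives $\kappa y^2/(2\ln y)\sim n$, so $y\sim\sqrt{(n\ln n)/\kappa}$. The unused width is $O(y)$.

Replace $y$ by the largest prime that still fits. That prime is $O(y)$, and the ratio of consecutive primes tends to $1$, so the unused width is now $o(y)$.

Also $|\Pi|=o(y)$ and $\sum_{\pi\in\Pi}\ln\pi\sim y$. Hence

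$$\kappa\sum_\pi(\pi-3)=n+\sum_\pi r_\pi-o(y)\ \ge\ n+(\log_2e-o(1))\,y.$$

This matches (1), and Theorem A is proved. ∎

## 4. Proof of Theorem B(2)

We encode the pigeonhole principle as an identity. We then construct an invariant that separates its two sides. The invariant is preserved by every proof in which each starred term with a dense language corresponds to a subgroup of small index. Finally, we show that any term violating this condition is very large.

Until §4.6, terms are regular expressions over $\{p,q\}$, and $L(t)$ is the ordinary language of $t$.

### 4.1 The identity

Let $m\ge5$ and $N=2m+1$. Let $G$ be the symmetric group on $\mathbb Z_N=\{-m,\dots,m\}$, acting on the right. Define a surjective homomorphism $\eta:\{p,q\}^*\to G$ by sending $p$ to the cycle $i\mapsto i+1$ and $q$ to the transposition $(0\ 1)$.

Put $I=\{-m,\dots,0\}$ and $J=\{0,\dots,m\}$, and define

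$$\begin{aligned}\mathrm{In}&=(1+q^*p)^m,\\ \mathrm{Loop}&=(p+q)\big(q+p(q^*p)^{2m-1}\big),\\ \mathrm{Out}&=1+(p+q)(1+pq^*)^{m-1},\\ F_m&=\mathrm{In}\cdot\mathrm{Loop}^*\cdot\mathrm{Out}.\end{aligned}$$

The term In describes the walks from $I$ up to their first visit to $0$. Loop describes the first returns from $0$ to $0$. Out describes the walks from $0$ to $J$ that do not return to $0$.

Every walk from $I$ to $J$ visits $0$. So $w\in L(F_m)$ if and only if $\eta(w)$ maps some point of $I$ into $J$. Since $|I|+|J|>N$, this always happens. Thus

$$(p+q)^*=F_m\tag{4}$$

is valid. It has $O(m)$ symbols and star height two.

Fix $r=\lfloor m/2\rfloor$ and $W=\binom Nr$. Then $W\ge4^r\ge2^{m-1}$.

### 4.2 The invariant

We use three notions.

- A language is *dense* if every word is a factor of one of its members.
- An infinite word is *rich* if every finite word is a factor of it. Adding or removing a finite prefix preserves richness.
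- An infinite word $\xi$ *adheres* to $L$ if every prefix of $\xi$ is a prefix of a word of $L$.

If a rich word adheres to $L$, then $L$ is dense. Below, $\xi$ and $\zeta$ always denote rich words.

**Lemma 1.** *The run of a complete DFA on $\xi$ enters a strongly connected component $Q$ with no outgoing edges. For every state in $Q$ and every word $z$, there is a factorisation $\xi=u\zeta$ such that $u$ leads to that state and $\zeta$ begins with $z$.*

*Proof.* There is a word that leads every state into a component with no outgoing edges. To build it, treat the starting states one at a time, extending the word each time. This word occurs in $\xi$.

In the same way, build a word whose run from every state of $Q$ at some point visits the chosen state and then reads $z$. This word occurs in every suffix of $\xi$. ∎

Write $\eta(t)$ for $\eta(L(t))$. Each $\eta(s^*)$ is a submonoid of a finite group, hence a subgroup.

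A *coset* is a set $gHg'$ with $H\le G$. It is a left coset of one conjugate of $H$ and a right coset of another. Its *index* is $[G:H]$.

Define a set $C_\xi(t)$ of cosets by recursion on $t$. It is empty for $0,1,p,q$, and

$$\begin{aligned}C_\xi(s+t)&=C_\xi(s)\cup C_\xi(t),\\ C_\xi(st)&=\{Kg:K\in C_\xi(s),\ g\in\eta(t)\}\\&\qquad\cup\ \{\eta(u)K:\xi=u\zeta,\ u\in L(s),\ K\in C_\zeta(t)\},\\ C_\xi(s^*)&=\begin{cases}\{\eta(s^*)\}&\text{if $\xi$ adheres to }L(s^*),\\ \emptyset&\text{otherwise.}\end{cases}\end{aligned}$$

**Lemma 2.**

1. *If $K\in C_\xi(t)$, then $K\subseteq\eta(t)$ and $\xi$ adheres to $L(t)$.*
2. *If $\xi$ adheres to $L'\subseteq L(t)$, then some $K\in C_\xi(t)$ meets $\eta(L')$.*
3. *If $K\in C_\xi(t)$, then $\xi$ has a prefix $z$ such that $K\in C_\zeta(t)$ for every $\zeta$ beginning with $z$.*

*Proof.* Each part is by induction on $t$. Part 1 is immediate.

For part 2, the base cases are vacuous and the star case is immediate. The sum case holds because a word adhering to a union of two languages adheres to one of them.

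For a product $t_1t_2$, choose words $u_jv_j\in L'$ sharing ever longer prefixes with $\xi$, where $u_j\in L(t_1)$ and $v_j\in L(t_2)$. Pass to a subsequence on which $\eta(u_j)$ and $\eta(v_j)$ are constant and one of the following holds.

- $|u_j|\to\infty$. Then $\xi$ adheres to $\{u_j\}_j$.
- $u_j=u$ is constant. Then $\xi=u\zeta$, and $\zeta$ adheres to $\{v_j\}_j$.

Apply the induction hypothesis to $t_1$ or $t_2$ respectively, and translate the resulting coset.

For part 3, sums and products follow directly from the induction hypothesis. For a star $s^*$, let $z$ be a prefix of $\xi$ that takes a DFA for $L(s^*)$ into the component $Q$ of Lemma 1. Since $\xi$ adheres to $L(s^*)$, the component contains an accepting state. So every infinite word beginning with $z$ adheres to $L(s^*)$. ∎

Call a coset *large* if its index is less than $W$. Call a term *tame* if $\eta(s^*)$ is large for each of its subterms $s^*$ with a dense language. For tame $t$, all members of $C_\xi(t)$ are large.

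A set $\mathcal U$ of large cosets is *closed* if it obeys the following rule:

> If a large coset $K$ is covered by members of $\mathcal U$ that are all left cosets of one subgroup, or all right cosets of one subgroup, then $K\in\mathcal U$.

Intersections of closed sets are closed, so this defines a closure operator $\mathrm{cl}$. It commutes with left and right translation by elements of $G$.

For tame terms, put $\mathcal U_\xi(t)=\mathrm{cl}\,C_\xi(t)$ and define

$$s\sqsubseteq t\iff L(s)\subseteq L(t)\ \text{ and }\ \mathcal U_\xi(s)\subseteq\mathcal U_\xi(t)\text{ for all }\xi.$$

Write $s\approx t$ if $s\sqsubseteq t\sqsubseteq s$. Note that $s+t\approx t$ if and only if $s\sqsubseteq t$.

### 4.3 Tame proofs preserve the invariant

**Lemma 3.** *Every instance of an axiom or rule whose terms are all tame is sound for $\approx$.*

*Proof.* The conditions on languages hold by ordinary soundness, so we check only the cosets. The auxiliary terms below contain no new starred subterms and are therefore tame.

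*Semiring axioms.* The two sides have the same $C_\xi$. For example, both bracketings of $t_1t_2t_3$ give the following cosets:

- $Kg$, with $K\in C_\xi(t_1)$ and $g\in\eta(t_2t_3)$;
- $\eta(u)Kg$, with $\xi=u\zeta$, $u\in L(t_1)$, $K\in C_\zeta(t_2)$ and $g\in\eta(t_3)$;
- $\eta(u)K$, with $\xi=u\zeta$, $u\in L(t_1t_2)$ and $K\in C_\zeta(t_3)$.

The other semiring axioms are immediate from the definition.

*Congruence.* Sums are monotone for $\sqsubseteq$. Products are monotone because $\mathrm{cl}$ commutes with translations. The set $C_\xi(s^*)$ depends only on $L(s^*)$, which gives congruence for star and also $(1+s)^*\approx s^*$.

In the remaining cases, let $H=\eta(s^*)$.

*Unfolding.* Let $K$ belong to $C_\xi(1+ss^*)$ or $C_\xi(1+s^*s)$. By Lemma 2(1), $K\subseteq H$ and $C_\xi(s^*)=\{H\}$. So $K\in\mathcal U_\xi(s^*)$.

*Right induction.* Assume $xs\sqsubseteq x$. Then $\mathcal U_\xi(x)g\subseteq\mathcal U_\xi(x)$ for all $g\in\eta(s)$, and by iteration for all $g\in H$. This handles the members $Kg$ of $C_\xi(xs^*)$ with $K\in C_\xi(x)$.

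Any other member is $\eta(u)H$, where $\xi=u\zeta$, $u\in L(x)$ and $\zeta$ adheres to $L(s^*)$. Then $\xi$ adheres to $uL(s^*)\subseteq L(x)$. By Lemma 2(2), some $K\in C_\xi(x)$ meets $\eta(u)H$.

The translates $Kg$ with $g\in H$ lie in $\mathcal U_\xi(x)$. They are right cosets of one subgroup, and they cover $\eta(u)H$. That coset is large by tameness, so it lies in $\mathcal U_\xi(x)$.

*Left induction.* Assume $sx\sqsubseteq x$. Then

$$\eta(u)\,\mathcal U_\zeta(x)\subseteq\mathcal U_{u\zeta}(x)\tag{5}$$

for all $\zeta$ and all $u\in L(s)$. By iteration, (5) holds for all $u\in L(s^*)$. This handles the members of $C_\xi(s^*x)$ that come from some $C_\zeta(x)$.

Any other member is $H\eta(w)$, where $w\in L(x)$ and $\xi$ adheres to $L(s^*)$. Then $\xi$ adheres to $L(s^*)w\subseteq L(x)$, so some $K\in C_\xi(x)$ meets $H\eta(w)$. Let $z$ be the prefix that Lemma 2(3) provides for $K$.

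Apply Lemma 1 to a DFA for $L(s^*)$ that also records the $\eta$-value of its input. By adherence, the component $Q$ contains an accepting state. Reading further words of $L(s^*)$ from that state shows that $Q$ contains an accepting state with any prescribed value $g\in H$.

So for each $g\in H$ we can write $\xi=u\zeta$, with $u\in L(s^*)$, $\eta(u)=g$ and $\zeta$ beginning with $z$. Then $K\in C_\zeta(x)$, and (5) gives $gK\in\mathcal U_\xi(x)$. The sets $gK$ are left cosets of one subgroup and cover the large coset $H\eta(w)$. Hence $H\eta(w)\in\mathcal U_\xi(x)$.

*Reverse unfolding.* For $x=1+ss^*$ we have $sx\sqsubseteq ss^*\sqsubseteq x$. So $s^*\sqsubseteq s^*x\sqsubseteq x$ by left induction. Right induction treats $1+s^*s$ in the same way.

*Salomaa's rule.* Assume $x\approx sx+y$ and $\varepsilon\notin L(s)$. Left induction gives $s^*y\sqsubseteq x$. It remains to show $C_\xi(x)\subseteq\mathcal U_\xi(s^*y)$.

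Suppose first that $\xi$ adheres to $L(s^*)$. Each $K\in C_\xi(x)$ is contained in $\eta(x)=H\eta(y)$. So it is covered by the right cosets $Hg$ with $g\in\eta(y)$, all of which belong to $C_\xi(s^*y)$.

Otherwise, use induction on the length of the longest prefix of $\xi$ that is a prefix of a word of $L(s^*)$. By Lemma 2(1), $C_\xi(s)=\emptyset$. So $C_\xi(sx+y)$ is the union of $C_\xi(y)\subseteq C_\xi(s^*y)$ and the sets $\eta(u)C_\zeta(x)$ with $\xi=u\zeta$ and $u\in L(s)$.

Since $u\neq\varepsilon$, the induction hypothesis applies to $\zeta$. It gives

$$\eta(u)C_\zeta(x)\subseteq\eta(u)\,\mathcal U_\zeta(s^*y)\subseteq\mathcal U_\xi(ss^*y)\subseteq\mathcal U_\xi(s^*y).$$

Hence $\mathcal U_\xi(x)=\mathcal U_\xi(sx+y)\subseteq\mathcal U_\xi(s^*y)$. ∎

### 4.4 The invariant separates the two sides

We use a classical fact [12, Theorem 5.2B]. Let $N\ge11$ be odd, and let $1\le r\le N/4$. For every subgroup $P\le G$ of index less than $\binom Nr$, there is a set $X$ of fewer than $r$ points such that $P$ contains all even permutations fixing $X$ pointwise.

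**Lemma 4.** $(p+q)^*\not\approx F_m$.

*Proof.* A partial injection $\sigma$ of $\mathbb Z_N$ is *legal* if, on its domain, $i\in I\iff i\sigma\notin J$. The sets $I$, $J$ and their complements each have at least $m$ points. So a legal injection of size less than $m$ extends legally to include any given point in its domain, or any given point in its range.

Let $[\sigma]$ be the set of even permutations extending $\sigma$. It is nonempty whenever $|\sigma|\le N-2$.

Call a large coset *good* if it contains $[\sigma]$ for some legal $\sigma$ with $|\sigma|<r$. Call it *bad* otherwise. The coset $G$ is good.

We claim that the bad cosets form a closed set. Let $K\supseteq[\sigma]$ be good, and suppose it is covered by right cosets of a subgroup $P$ of index less than $W$. Take the set $X$ for $P$. Extend $\sigma$ to a legal $\sigma'$ whose domain contains $X$, which is possible because $2r-2<m$.

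Choose $g\in[\sigma']\subseteq K$. The covering coset containing $g$ is $Pg$. It contains all even permutations that agree with $g$ on $X$, so it is good.

For a cover by left cosets, extend $\sigma$ so that its range contains $X$ instead. Then $gP$ contains all even permutations that agree with $g$ on $Xg^{-1}$, so it is good. This proves the claim.

The languages of In and Out are not dense, because their words contain at most $m$ letters $p$. So every member of $C_\xi(F_m)$ has the form $\eta(u)\,\eta(\mathrm{Loop}^*)\,\eta(v)$, with $u\in L(\mathrm{In})$ and $v\in L(\mathrm{Out})$. All permutations in such a coset map one fixed $i\in I$ into $J$.

Such a coset is bad. Indeed, any legal $\sigma$ with $|\sigma|<r$ extends legally to $i$, so $[\sigma]$ contains a permutation mapping $i$ outside $J$.

Thus $\mathcal U_\xi(F_m)$ contains only bad cosets, whereas $G\in C_\xi((p+q)^*)$. ∎

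### 4.5 Terms that are not tame are large

The next lemma adapts ideas of McNaughton [13], Ehrenfeucht and Zeiger [14], and Gruber and Holzer [15]. Put

$$h=\lfloor W/(5N^3)\rfloor=2^{\Omega(m)}.$$

**Lemma 5.** *Suppose $L(t)$ is dense and $\eta(t)$ is contained in a subgroup $H$ of index at least $W$. Then $t$ has star height at least $h$ and width at least $(3/2)^{\lfloor h/2\rfloor}$.*

*Proof.* Let $\Gamma$ be the labelled digraph on the right cosets of $H$, with edges $Hg\to Hg\eta(a)$ for $a\in\{p,q\}$. It is strongly connected and has $V\ge W$ vertices.

*Step 1: deleting $h$ vertices leaves a giant component.* Every adjacent transposition is represented by a word $p^iqp^{N-i}$. By bubble sort, every $g\in G$ is represented by a word $w_g$ of length less than $N^3$.

Choose a vertex $v$ and an element $g\in G$ independently and uniformly, and follow $w_g$ from $v$. The endpoints form a uniformly random ordered pair. For fixed $g$, each vertex along the walk is uniformly distributed. So the walk meets a given set $Z$ of at most $h$ vertices with probability at most $N^3h/V\le1/5$.

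Hence at least $3/5$ of all ordered pairs are mutually reachable in $\Gamma-Z$. It follows that $\Gamma-Z$ has a unique strongly connected component $D(Z)$ with at least $3V/5$ vertices. If $Z\subseteq Z'$ and $|Z'|\le h$, then $D(Z')\subseteq D(Z)$.

*Step 2: mapping $t$ into $\Gamma$.* Remove all occurrences of $0$ using the zero laws and $0^*=1$. This increases neither height nor width, and every subterm now has a nonempty language.

We assign to each subterm occurrence an entry vertex and an exit vertex, such that all its words lead from the entry to the exit. The root gets $(H,H)$. Summands inherit the pair of their sum. The entry and exit of a star coincide, and its body inherits them. For a product $s_1s_2$, all words of $s_1$ lead to the same intermediate vertex, because a fixed word of $s_2$ acts injectively.

Each position of $t$ now determines an edge of $\Gamma$. A *trace* of an occurrence $s$ is a factor of the sequence of positions in a parse of a word of $s$. Each trace maps to a walk in $\Gamma$.

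Say that $s$ *realises* a subgraph if every nonempty walk in that subgraph is the image of a trace of $s$. For any walk of $\Gamma$, there is a word whose run from every vertex contains that walk; it is built as in Lemma 1. Since $L(t)$ is dense, $t$ realises $\Gamma=D(\emptyset)$.

*Step 3: height.* Suppose an occurrence realises $D(Z)$, where $|Z|<h$. Take a minimal occurrence $s$ within it that does so. It is not a leaf, since $D(Z)$ has arbitrarily long walks.

Nor is $s$ a sum or product of two terms $s_1,s_2$. If it were, choose for $i=1,2$ a walk $\omega_i$ in $D(Z)$ that is not the image of a trace of $s_i$. A walk in $D(Z)$ containing $\omega_1$ and later $\omega_2$ would not be the image of a trace of $s$.

So $s=s_0^*$, with some entry vertex $v$. A trace whose walk avoids $v$ stays within one iteration. Therefore $s_0$ realises $D(Z\cup\{v\})$. Repeating this argument gives $h$ nested stars.

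*Step 4: width.* Say that a set $Y$ of positions *supports* $D(Z)$ if every nonempty walk in $D(Z)$ is the image of a trace of $t$ using only positions in $Y$. This forces $|Y|\ge2$.

Suppose $Y$ supports $D(Z)$ and $|Z|\le h-2$. Descend in the syntax tree, always to a child containing the most positions of $Y$. We reach an occurrence $s$ containing between one third and two thirds of $Y$. Add its entry and exit to $Z$, obtaining $Z'$.

A trace whose walk avoids $Z'$ lies entirely inside $s$ or entirely outside it. So one of the two corresponding parts of $Y$ supports $D(Z')$. Otherwise we could join a counterexample walk for each part into one walk in $D(Z')$, which would be a counterexample for $Y$.

Starting from the set of all positions, we can perform this step $\lfloor h/2\rfloor$ times. Each time, $|Y|$ is multiplied by at most $2/3$. The width bound follows. ∎

### 4.6 Completing the proof

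For $k=0$, use equation (4). For $k\ge1$, substitute $\tau p$ and $\tau q$ for $p$ and $q$ in (4), and multiply both sides on the right by $\tau$. The result is a valid equation between mixed expressions of type $\mathcal B\to\emptyset$, with $O(m)$ symbols.

**Height and width.** Take any proof of this equation. Replace each maximal negated subterm by its truth value under the all-true atom. Replace the remaining primitive tests by $1$, and all programs other than $p,q$ by $0$. Neither height nor width increases.

Boolean axioms and conclusions of the congruence rule for negation become true equations built from $0,1,+,\cdot$. These hold for $\approx$, since all their sets $C_\xi$ are empty. Every other step remains an instance of its axiom or rule, and Salomaa's side condition is preserved. The conclusion becomes (4), up to unit laws.

By Lemmas 3 and 4, some term in the transformed proof is not tame. By Lemma 5, it has star height at least $h=2^{\Omega(m)}$ and width $2^{2^{\Omega(m)}}$. The same bounds hold for the original term.

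**Lines.** Suppose the original proof has $\ell$ lines. Call a starred term *active* if it is a subterm of the conclusion, or if it instantiates an explicitly displayed star in an axiom or rule used in the proof. The conclusion has three distinct starred subterms, and each step displays at most two. So at most $2\ell+3$ terms are active.

Define $\varphi(s^*)=\varphi(s)^*$ if $s^*$ is active, and $\varphi(s^*)=0$ otherwise. Let $\varphi$ fix tests and programs and commute with $+$ and $\cdot$.

Applying $\varphi$ to every line gives a proof of the same equation. Salomaa's side condition survives because $[\![\varphi(s)]\!]\subseteq[\![s]\!]$. The new proof has at most $2\ell+3$ distinct starred subterms, so its star height is at most $2\ell+3$. Therefore $\ell\ge(h-3)/2$. This proves Theorem B(2). ∎

The doubly exponential bound concerns terms written out in full. If subterms may be shared, the height bound still forces size $2^{\Omega(m)}$.

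## 5. Proof of Theorem B(1)

This is a quantitative version of the automata-based completeness arguments of [8, 9]. It suffices to derive $e\le f$ whenever $[\![e]\!]\subseteq[\![f]\!]$. We use only the tests and programs occurring in $e$ and $f$, so there are $2^{O(n)}$ atoms and letters.

Number the derivatives of $f$ as $1,\dots,M$, where $M\le2^n+1$ and number $1$ is $\{f\}$. Let $f_i$ be the sum of the terms in derivative $i$. Write $i\cdot c$ for the number of its derivative by $c$.

Structural induction on the polynomial-size terms involved derives, in $2^{O(n)}$ lines,

$$c\,f_{i\cdot c}\le f_i,\qquad\text{and}\qquad\alpha\le f_i\ \text{ whenever }o_\alpha(f_i)=1.$$

Define the state-elimination terms

$$x^0_{ij}=\sum_{i\cdot c=j}c,\qquad x^l_{ij}=x^{l-1}_{ij}+x^{l-1}_{il}\,(x^{l-1}_{ll})^*\,x^{l-1}_{lj}\quad(1\le l\le M).$$

By induction on $l$, we derive

$$x^l_{ij}f_j\le f_i,\qquad c\le x^l_{j,\,j\cdot c},\qquad\text{and, for }j\le l,\quad x^l_{ij}\,c\le x^l_{i,\,j\cdot c}.$$

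Each instance follows from level $l-1$ in a constant number of lines. The first uses left induction on $x^{l-1}_{ll}f_l\le f_l$. The second, and the third for $j<l$, use only semiring laws. The third for $j=l$ uses $x^l_{il}\le x^{l-1}_{il}(x^{l-1}_{ll})^*$ and $c\le x^{l-1}_{l,\,l\cdot c}$.

Put $y_1=1+x^M_{11}$, and $y_j=x^M_{1j}$ for $j\ne1$. We obtain

$$1\le y_1,\qquad y_jc\le y_{j\cdot c},\qquad y_jf_j\le f.$$

For a subterm $t$ of $e$, let $T(t,i,\alpha)$ be the set of pairs $(i\cdot w,\beta)$ such that the guarded string $w\beta\in[\![t]\!]$ begins with the atom $\alpha$. By induction on $t$, we derive, for all $i$ and $\alpha$,

$$y_i\,\alpha\,t\ \le\sum_{(j,\beta)\in T(t,i,\alpha)}y_j\,\beta.\tag{6}$$

For tests this is Boolean reasoning. For programs it follows from $y_ic\le y_{i\cdot c}$ and $\sum_\beta\beta=1$. Sums and products follow by distributivity. For $t=s^*$, let $z$ be the right side of (6). The induction hypothesis gives $zs\le z$, hence $zs^*\le z$. Since $y_i\alpha\le z$, (6) follows.

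Finally, $e\le\sum_\alpha y_1\alpha e$. Since $[\![e]\!]\subseteq[\![f]\!]$, every $(j,\beta)\in T(e,1,\alpha)$ satisfies $o_\beta(f_j)=1$. So $y_j\beta\le y_jf_j\le f$, and (6) gives $e\le f$.

We have derived $2^{O(n)}$ inequalities. Each takes $2^{O(n)}$ lines, because it needs only rearrangements of sums with $2^{O(n)}$ summands. Every term has at most $4^M2^{O(n)}=2^{2^{O(n)}}$ symbols. ∎

## References

1. H. Chen and R. Pucella. A coalgebraic approach to Kleene algebra with tests. *Theoret. Comput. Sci.* 327 (2004). arXiv:cs/0405097.
2. D. Kozen. On the coalgebraic theory of Kleene algebra with tests. Technical report, Cornell University, 2008. hdl:1813/10173.
3. D. Pous. Symbolic algorithms for language equivalence and Kleene algebra with tests. *POPL* 2015. arXiv:1407.3213.
4. K. Ellul, B. Krawetz, J. Shallit and M. Wang. Regular expressions: new results and open problems. *J. Autom. Lang. Comb.* 10 (2005).
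5. O. Martynova and A. Okhotin. From regular expressions to deterministic finite automata: $2^{n/2+\sqrt n(\log n)^{\Theta(1)}}$ states are necessary and sufficient. arXiv:2504.20555, 2025.
6. V. Antimirov. Partial derivatives of regular expressions and finite automaton constructions. *Theoret. Comput. Sci.* 155 (1996).
7. A. Salomaa. Two complete axiom systems for the algebra of regular events. *J. ACM* 13 (1966).
8. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Inform. and Comput.* 110 (1994).
9. D. Kozen and F. Smith. Kleene algebra with tests: completeness and decidability. *CSL* 1996.
10. J. Worthington. Automatic proof generation in Kleene algebra. *RelMiCS/AKA* 2008.
11. G. Markowsky. Bounds on the index and period of a binary relation on a finite set. *Semigroup Forum* 13 (1977).
12. J. D. Dixon and B. Mortimer. *Permutation Groups*. Springer, 1996.
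13. R. McNaughton. The loop complexity of pure-group events. *Inform. and Control* 11 (1967).
14. A. Ehrenfeucht and P. Zeiger. Complexity measures for regular expressions. *J. Comput. System Sci.* 12 (1976).
15. H. Gruber and M. Holzer. Finite automata, digraph connectivity, and regular expression size. *ICALP* 2008.
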